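\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[The Albanese cokernel and the Lang isogeny]
{A short proof of Kai's theorem on the Albanese cokernel by means of the Lang isogeny}
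\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kai's duality between the Albanese cokernel and a quotient of the Galois invariants of the N\'eron--Severi group, for varieties over $p$-adic fields having a smooth projective model with smooth Picard scheme. We show that both groups are in fact zero. The proof rests on the Lang isogeny, the Lang--Weil estimate and Hensel's lemma. It uses no Brauer groups and works in equal characteristic as well. We also show by an example that the duality can fail if one assumes only good reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a $p$-adic field $K$; varieties are geometrically irreducible throughout. Write $\cO_K$ for the ring of integers, $G_K$ for the absolute Galois group, and $\overline{X}$ for the base change of $X$ to a separable closure.

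For a curve $X$ with Jacobian $J_X$, a theorem of Lichtenbaum \cite{Li} identifies the Pontryagin dual of $J_X(K)/\Pic^0(X)$ with $\mathbb{Z}/\deg\bigl(\Pic(\overline{X})^{G_K}\bigr)$. Kai \cite{Kai} proposed that, in any dimension, the cokernels of the two maps
\begin{gather}
\alb_X:\CH_0(X)^0\to \Alb_X(K), \tag{A}\label{A}\\
\Pic(\overline{X})^{G_K}\to \NS(\overline{X})^{G_K} \tag{N}\label{N}
\end{gather}
should be Pontryagin dual. Here $\CH_0(X)^0$ is the Chow group of zero-cycles of degree $0$, and $\NS$ is the N\'eron--Severi group. Kai's main theorem \cite[Theorems 1.1 and 3.1]{Kai} establishes this duality when $X$ has a smooth projective model with smooth Picard scheme. It adds that the cokernel of \eqref{N} is then a subquotient of the $p$-primary torsion of $\NS(\overline{X})^{G_K}$.

\medskip
We prove that theorem in the following sharper form.

\begin{theorem}[\textit{see} Theorem \ref{main} and Remark \ref{implies}]\label{intro1}
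Assume that $X$ is the generic fiber of a smooth projective $\cO_K$-scheme $\cX$ such that $\bPic_{\cX/\cO_K}$ is smooth over $\cO_K$. Then both \eqref{A} and \eqref{N} are surjective. In particular, their cokernels are canonically Pontryagin dual.
\end{theorem}

The proof in \cite{Kai} compares the Brauer--Manin pairing with the Tate pairing in a derived category. It then combines Tate duality, the non-degeneracy theorem of Saito and Sato \cite{SS}, the Gabber--de Jong theorem on Azumaya algebras, and a deformation argument for Brauer classes. None of these is needed here.

For \eqref{N}, we observe that each component of the Picard scheme is smooth and proper over $\cO_K$, so that Lang's theorem and Hensel's lemma apply to it. For \eqref{A}, let $f:X\to\Alb_X$ be an Albanese morphism and $a\in\Alb_X(K)$. We solve the equation
\[
\Tr_{K_n/K}f(x)=na,\qquad x\in X(K_n),
\]
for all large $n$, where $K_n/K$ is unramified of degree $n$. The Lang isogeny and the Lang--Weil estimate give solutions over the residue field. Such a solution lifts by Hensel's lemma if it avoids the zeros of finitely many $1$-forms. Subtracting the solutions for $n+1$ and $n$ gives $a$.

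The use of the Lang isogeny comes from Lang's class field theory \cite{LaCFT}; the surjectivity of the Albanese map over a finite field is known from that theory, see \cite[Proposition 9]{KS}. The non-vanishing of the $1$-forms is a theorem of Igusa \cite{Ig}, which we reprove. Lang's theorem and Hensel's lemma are also used together in \cite[Remark 3.3 and \S4]{Kai}, to bound the cokernel of \eqref{N} and to prove a second surjectivity theorem by restriction to a curve.

\medskip
That second theorem says that good reduction alone makes \eqref{A} surjective if the ramification index of $K/\mathbb{Q}_p$ is less than $p-1$. The following complement, which is independent of Theorem \ref{intro1}, shows that this bound is sharp and that the proposed duality does not hold in general.

\begin{theorem}[\textit{see} Theorem \ref{example}]
For every prime $p$, there are a $p$-adic field $K$ of ramification index $p-1$ and a smooth projective variety over $K$ with good reduction for which \eqref{N} is surjective and \eqref{A} is not.
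\end{theorem}

Krishna and Majumder \cite[Theorem 1.6]{KM} recently carried Kai's theorem over to local fields of positive characteristic, following the strategy of \cite{Kai}. Theorem \ref{main} covers that case too. Colliot-Th\'el\`ene \cite{CT} gave examples of Severi--Brauer schemes over $p$-adic curves for which \eqref{A} is not surjective, and Choi \cite{Ch} related the proposed duality to sections of fundamental groups.

\section{Preliminaries}

\subsection{The Picard scheme and the Albanese map}\label{picard}

Let $V$ be a smooth projective scheme, with geometrically connected fibers, over a field or a discrete valuation ring. Its Picard scheme exists, commutes with base change, and is a disjoint union of schemes projective over the base \cite[\S8.2, Theorem 5 and \S8.4, Theorem 3]{BLR}.

Suppose that the base is a field $F$ and that $\bPic_{V/F}$ is smooth. Then $\bPic_{V/F}(F)=\Pic(\overline{V})^{G_F}$, and $\NS(\overline{V})$ is the group of geometric connected components of $\bPic_{V/F}$. The neutral component $\bPic^0_{V/F}$ is an abelian variety, and its dual is $\Alb_V$. Given $v_0\in V(F)$, take the Poincar\'e bundle on $V\times\bPic^0_{V/F}$ trivialized along $v_0$. Viewed as a family of line bundles on $\bPic^0_{V/F}$, it defines the Albanese morphism
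\[
g:V\to\Alb_V,\qquad g(v_0)=0.
\]
Under biduality, $g^*:\Alb_V^\vee\to\bPic_{V/F}$ is the inclusion of $\bPic^0_{V/F}$; see \cite[Th\'eor\`eme 3.3]{Gr}.

For a finite separable extension $L/F$ and $v\in V(L)$, let $[v]$ be the zero-cycle $v_*[\Spec L]$ on $V$. By the definition of the Albanese map,
\begin{equation}\label{trace}
\alb_V\bigl([v]-[L:F][v_0]\bigr)=\Tr_{L/F}g(v),
\end{equation}
where $\Tr$ is the sum of the conjugates. The map $\alb_V$ is independent of $v_0$ and is defined even if $V(F)$ is empty. It carries push-forward along $V_L\to V$ to $\Tr_{L/F}$.

\subsection{Coverings and differential forms}

We need two classical properties of the Albanese morphism (cf.\ \cite{LaCFT,Ig,SeAlb}). We include the proofs.

\begin{lemma}\label{classical}
Let $F$ be an algebraically closed field of characteristic $p>0$, and let $g:Z\to A$ be a morphism from a smooth projective variety to an abelian variety over $F$. Assume that $g^*:A^\vee\to\bPic_{Z/F}$ has trivial scheme-theoretic kernel. Then:
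\begin{enumerate}[\rm(i)]
\item For every \'etale isogeny $A'\to A$, the scheme $Z\times_AA'$ is connected.
\item The map $g^*:H^0(A,\Omega^1_A)\to H^0(Z,\Omega^1_Z)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The scheme $Z\times_AA'$ is a torsor over $Z$ under the finite group $G=\ker(A'\to A)$. Let $Z'$ be a connected component and $H\subset G$ its stabilizer. Since $Z'/H=Z$, the map $g$ factors through the isogeny $A'/H\to A$. Thus $g^*$ kills the kernel of the dual isogeny, which has order $[G:H]$. So $H=G$, and $Z'$ is the only component.

(ii) On a smooth $F$-variety $V$, the Cartier operator $C$ is a $p^{-1}$-linear map from closed $1$-forms to $1$-forms. It commutes with pull-backs and gives exact sequences of \'etale sheaves \cite[Chapter 0, \S2.1]{Il}
\begin{gather*}
0\to\cO_V\xrightarrow{u\mapsto u^p}\cO_V\xrightarrow{d}\ker C\to0,\\
1\to\cO_V^*\xrightarrow{u\mapsto u^p}\cO_V^*\xrightarrow{d\log}\ker(C-1)\to0.
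\end{gather*}
For $V$ projective we have $H^0(V,\cO_V)=F=F^p$, so the connecting maps are functorial injections
\[
H^0(V,\ker C)\hookrightarrow H^1(V,\cO_V),\qquad
H^0(V,\ker(C-1))\hookrightarrow\Pic(V)[p].
\]
Global $1$-forms on $A$ are closed, so $C$ acts on the kernel $W$ of the map in (ii). Suppose $W\ne0$. Either $C$ kills a non-zero element of $W$, or $C$ is bijective on $W$. In the second case $W$ has a basis of $C$-fixed vectors, as $F$ is algebraically closed \cite[\S14]{Mu}. Accordingly, $g^*$ kills a non-zero element of $H^1(A,\cO_A)=\Lie A^\vee$ or of $\Pic(A)[p]=A^\vee(F)[p]$. Both contradict the assumption.
\end{proof}

\subsection{Rational points}

Let $k$ be a finite field and $k_n$ its extension of degree $n$. Our arithmetic input consists of the following three facts.

\begin{itemize}
\item \emph{Lang's theorem} \cite{La}. If $A$ is an abelian variety over $k$ with Frobenius endomorphism $\Fr$, then $\Fr-1:A\to A$ is an \'etale isogeny, and every torsor under $A$ has a $k$-point.
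\item \emph{The Lang--Weil estimate} \cite{LW}. A variety over $k$ has a $k_n$-point for every sufficiently large $n$.
\item \emph{Hensel's lemma} \cite[\S2.3, Proposition 5]{BLR}. Let $R$ be a Henselian local ring with residue field $k$. If an $R$-scheme is smooth at a $k$-point, then that point lifts to an $R$-point.
\end{itemize}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $R$ be a Henselian discrete valuation ring with finite residue field $k$ and fraction field $K$ of any characteristic. Let $\cX$ be a smooth projective $R$-scheme whose generic fiber $X$ is a variety, and assume that $\bPic_{\cX/R}$ is smooth over $R$. Then:
\begin{enumerate}[\rm(i)]
\item The map $\Pic(\overline{X})^{G_K}\to\NS(\overline{X})^{G_K}$ is surjective.
\item The map $\alb_X:\CH_0(X)^0\to\Alb_X(K)$ is surjective.
\end{enumerate}
\end{theorem}

\begin{remark}\label{implies}
This contains every assertion of \cite[Theorems 1.1 and 3.1]{Kai}. Indeed, the only pairing between two zero groups is perfect, and the zero group is a subquotient of any group.
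\end{remark}

In this section we write $Z=\cX_k$ and $\cP=\bPic_{\cX/R}$. We let $K_n/K$ be the unramified extension of degree $n$ and $R_n$ its valuation ring. Recall that the two geometric fibers of a smooth proper $R$-scheme have the same number of connected components \cite[Tag 0E0N]{St}. In particular, $Z$ is a variety.

\subsection{Components of the Picard scheme}

\begin{lemma}\label{components}
Let $Q$ be a connected component of $\cP_K$ which is geometrically connected, and let $\cQ$ be the connected component of $\cP$ containing it. Then $\cQ$ is smooth and projective over $R$, its generic fiber is $Q$, and its special fiber is geometrically connected.
\end{lemma}

\begin{proof}
The scheme $\cQ$ is projective by \S\ref{picard} and smooth by assumption. Being regular and connected, it is irreducible. Hence its open subset $\cQ_K$ is connected, and so equals $Q$. Since $Q$ is geometrically connected, so is $\cQ_k$.
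\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
A class in $\NS(\overline{X})^{G_K}$ corresponds to a component $Q$ as in Lemma \ref{components}. The special fiber $\cQ_k$ is geometrically connected, and open and closed in $\bPic_{Z/k}$. It is therefore a torsor under the abelian variety $\bPic^0_{Z/k}$. It has a $k$-point by Lang's theorem, and this point lifts to $\cQ(R)$ by Hensel's lemma. We obtain an element of $Q(K)\subset\Pic(\overline{X})^{G_K}$, which maps to the given class.
\end{proof}

\subsection{Surjectivity of the Albanese map}

\begin{proposition}[proved in \S\ref{proofkey}]\label{key}
Let $f:\cX\to\cA$ be an $R$-morphism to an abelian scheme, with special fiber $g:Z\to A$. Assume that $g^*:A^\vee\to\bPic_{Z/k}$ has trivial scheme-theoretic kernel, and let $a\in\cA(R)$. Then for every sufficiently large $n$ there is $x\in\cX(R_n)$ such that
\[
\Tr_{K_n/K}f(x)=na.
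\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Let $a\in\Alb_X(K)$. Since $a=(n+1)a-na$, it is enough to show that $na$ lies in the image of $\alb_X$ for all large $n$.

Suppose first that there is a section $x_0\in\cX(R)$. By Lemma \ref{components}, the component $\cP^0$ of $\cP$ containing the zero section is a projective abelian scheme with fibers $\bPic^0_{X/K}$ and $\bPic^0_{Z/k}$. Let $\cA$ be its dual. The Poincar\'e bundle on $\cX\times_R\cP^0$, trivialized along $x_0$, defines a morphism $f:\cX\to\cA$. On each of the two fibers this is the Albanese morphism of \S\ref{picard}. So Proposition \ref{key} applies to $f$ and to $a\in\Alb_X(K)=\cA(R)$. For large $n$ it gives a point $x\in X(K_n)$ which, by \eqref{trace}, satisfies
\[
\alb_X\bigl([x]-n[x_0]\bigr)=na.
\]

In general, $\cX(R_n)$ is non-empty for all large $n$, by the Lang--Weil estimate and Hensel's lemma. By the case just treated, applied over $R_n$, the point $a$ is the image of a zero-cycle of degree $0$ on $X_{K_n}$. The push-forward of this cycle to $X$ has image $\Tr_{K_n/K}a=na$.
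\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proofkey}

Translations of $A$ act trivially on $A^\vee$. We may therefore replace $f$ by $f-a$ and assume $a=0$.

\subsubsection{A solution over the residue field}

Since $k$ is finite, $H^0(A,\Omega^1_A)$ is a finite set. For each non-zero $\omega$ in it, the zero locus of $g^*\omega$ is a proper closed subset of $Z$, by Lemma \ref{classical}(ii). Let $U\subset Z$ be the complement of these finitely many loci. It is a dense open subset. Consider
\[
U'=\{(z,b)\in U\times A\mid g(z)=\Fr(b)-b\}.
\]
This is a non-empty open subscheme of the pull-back of $\Fr-1:A\to A$ to $Z$. That pull-back is smooth, and it is geometrically connected by Lemma \ref{classical}(i). Hence $U'$ is a variety. By the Lang--Weil estimate, for every large $n$ there is a point $(z,b)\in U'(k_n)$. Then
\[
\Tr_{k_n/k}g(z)=\sum_{i=0}^{n-1}\Fr^i\bigl(\Fr(b)-b\bigr)=\Fr^n(b)-b=0.
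\]

\subsubsection{Lifting the solution}

Let $\cW$ be the Weil restriction of $\cX_{R_n}$ to $R$. It is a smooth $R$-scheme with $\cW(B)=\cX(B\otimes_RR_n)$ for all $R$-algebras $B$ \cite[\S7.6, Theorem 4 and Proposition 5]{BLR}. By Galois descent, summing the conjugates defines an $R$-morphism
\[
\tau:\cW\to\cA,\qquad x\mapsto\sum_{\sigma\in\mathrm{Gal}(K_n/K)}\sigma f(x).
\]
We regard $z$ as a $k$-point of $\cW$, so that $\tau(z)=0$.

We claim that $\tau$ is smooth at $z$. As $\cW$ and $\cA$ are smooth over $R$, it suffices to show that the tangent map of $\tau_k$ at $z$ is surjective. The tangent space of $\cW_k$ at $z$ is $T_z(Z_{k_n})$, viewed as a $k$-vector space. If we trivialize the tangent bundle of $A$ by translation, the tangent map is the composite
\[
T_z(Z_{k_n})\xrightarrow{dg}\Lie A\otimes_kk_n\xrightarrow{1\otimes\Tr_{k_n/k}}\Lie A.
\]
Its composite with a non-zero linear form $\omega\in(\Lie A)^*=H^0(A,\Omega^1_A)$ is
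\begin{equation}\label{form}
v\mapsto\Tr_{k_n/k}\langle g^*\omega,v\rangle.
\end{equation}
Since $z\in U$, the $k_n$-linear form $v\mapsto\langle g^*\omega,v\rangle$ is non-zero, so it maps onto $k_n$. The trace $k_n\to k$ is non-zero, hence so is \eqref{form}. Thus no non-zero linear form vanishes on the image of the tangent map, which proves the claim.

It follows that $\tau^{-1}(0)$ is smooth over $R$ at $z$. By Hensel's lemma, $z$ lifts to a point $x\in\cW(R)=\cX(R_n)$ with $\tau(x)=0$. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\section{A non-surjectivity result}

When the Picard scheme is not smooth, the reduction of the Albanese morphism may kill a $1$-form, and the argument above breaks down. We show that the duality itself can then fail. The variety we use is of a known type: it combines the Godeaux--Serre construction \cite{SeTop} with a degeneration of $\mathbb{Z}/p$ to $\mu_p$, as in \cite[\S4.2]{Ra} and \cite[\S2.1]{BMS}.

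\begin{theorem}\label{example}
For every prime $p$, there are a finite unramified extension $K$ of $\mathbb{Q}_p(\zeta_p)$ and a variety $X$ over $K$, with a rational point and a smooth projective model, such that \eqref{N} is surjective and the cokernel of \eqref{A} has at least $p^{[K:\mathbb{Q}_p]}$ elements.
\end{theorem}

\begin{proof}
We start with $K=\mathbb{Q}_p(\zeta_p)$ and make finite unramified extensions as needed. Put $R=\cO_K$ and $G=\mathbb{Z}/p$.

\emph{Construction.} The group $G$ acts linearly on $\mathbb{P}=\mathbb{P}(R[G]^{\oplus4})\cong\mathbb{P}^{4p-1}_R$. In each geometric fiber the fixed locus has dimension $3$. Outside the fixed locus the action is free, and the projective $R$-scheme $\mathbb{P}/G$ is smooth there. Fix a projective embedding of $\mathbb{P}/G$. After enlarging the residue field, Bertini's theorem gives $4p-4\geq4$ hyperplanes which cut the special fiber transversally in a smooth threefold missing the image of the fixed locus. Lift them to $R$. By properness, the section of $\mathbb{P}/G$ that they cut out is smooth over $R$ and misses that image. Its preimage $\cY\subset\mathbb{P}$ is a smooth complete intersection of relative dimension $3$ on which $G$ acts freely. We may assume $\cY(R)\neq\emptyset$. By the Lefschetz theorem, the generic fiber $Y$ has $\Pic(\overline{Y})=\mathbb{Z}\cdot\cO(1)$ and $\Alb_Y=0$.

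Let $\cE$ be an elliptic curve over $R$ with ordinary reduction. After an unramified extension, the neutral component of $\cE[p]$ is $\mu_p$. Let a generator of $G$ act on $\cE$ as translation by $\zeta_p\in\mu_p(R)$, and set
\[
\cX=(\cY\times_R\cE)/G,\qquad \cE'=\cE/\mu_p.
\]
The diagonal action is free. So $\cX$ is smooth and projective over $R$, and $\pi:\cY\times_R\cE\to\cX$ is an \'etale $G$-torsor. On generic fibers we have $G=\mu_p$ and $E'=E/G$, and the second projection induces $f:X\to E'$. There is an identification of $G$-torsors over $X$
\begin{equation}\label{torsor}
Y\times E=X\times_{E'}E.
\end{equation}
Any morphism from $Y\times E$ to an abelian variety factors through $E$. Hence any morphism from $X$ to an abelian variety factors uniquely through $f$, and $f$ is the Albanese morphism of $X$.

\emph{The map \eqref{N}.} The line bundle $\cO(1)$ on $Y$ is $G$-linearized, so its pull-back to $Y\times E$ descends to a line bundle $H$ on $X$. By \eqref{torsor}, the geometric fibers of $f$ are copies of $\overline{Y}$. Since $\Pic(\overline{Y}\times\overline{E})=\mathbb{Z}\cdot\cO(1)\oplus\Pic(\overline{E})$, every line bundle on $\overline{X}$ becomes trivial on all these fibers after a twist by a power of $H$. It then comes from $\overline{E'}$. So $\NS(\overline{X})$ is generated by the classes of $H$ and $f^{-1}(0)$. Both are defined over $K$, and \eqref{N} is surjective.

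\emph{The map \eqref{A}.} For a finite extension $L/K$, let $\delta_L:E'(L)\to H^1(L,G)$ be the connecting map of the isogeny $E\to E'$. For $x\in X(L)$, the class $\delta_L(f(x))$ is that of the torsor $\pi^{-1}(x)$, by \eqref{torsor}. It is unramified, because $x$ extends to $\cX(\cO_L)$ and $\pi$ is finite \'etale. Now $\delta_K\circ\Tr_{L/K}=\mathrm{cores}_{L/K}\circ\delta_L$, and corestriction preserves unramified classes. Therefore $\delta_K$ sends the image of $\alb_X$ into the unramified subgroup of $H^1(K,G)$, which has order $p$.

On the other hand, $H^1_{\mathrm{fppf}}(R,\cE)=0$ by Lang's theorem and Hensel's lemma. So $\delta_K$ maps $E'(K)=\cE'(R)$ onto the subgroup
\[
H^1_{\mathrm{fppf}}(R,\mu_p)=R^*/R^{*p}\subset K^*/K^{*p}=H^1(K,G).
\]
Since $\zeta_p\in K$, this subgroup has order $p^{[K:\mathbb{Q}_p]+1}$. Hence the image of $\alb_X$ has index at least $p^{[K:\mathbb{Q}_p]}$ in $E'(K)$.
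\end{proof}

\begin{thebibliography}{BMS}

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Ch]{Ch} D.~Choi, \emph{Geometrically abelian sections on higher-dimensional varieties}, preprint (2026), arXiv:2610.12344.

\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Notes sur l'application d'Albanese pour les z\'ero-cycles}, preprint (2025), arXiv:2504.21726.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique. VI. Les sch\'emas de Picard: propri\'et\'es g\'en\'erales}, S\'eminaire Bourbaki (1961/62), exp.~236.

\bibitem[Ig]{Ig} J.~Igusa, \emph{A fundamental inequality in the theory of Picard varieties}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 317--320.

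\bibitem[Il]{Il} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Kai]{Kai} W.~Kai, \emph{A higher-dimensional generalization of Lichtenbaum duality in terms of the Albanese map}, Compos. Math. \textbf{152} (2016), 1915--1934; arXiv:1512.02026.

\bibitem[KS]{KS} K.~Kato and S.~Saito, \emph{Unramified class field theory of arithmetical surfaces}, Ann. of Math. (2) \textbf{118} (1983), 241--275.

\bibitem[KM]{KM} A.~Krishna and S.~Majumder, \emph{Zero-cycles and Brauer group over local fields of finite characteristic}, preprint (2026), arXiv:2612.14945.

\bibitem[La1]{La} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[La2]{LaCFT} S.~Lang, \emph{Unramified class field theory over function fields in several variables}, Ann. of Math. (2) \textbf{64} (1956), 285--325.

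\bibitem[LW]{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Li]{Li} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque \textbf{64} (1979), 87--148.

\bibitem[SS]{SS} S.~Saito and K.~Sato, \emph{Zero-cycles on varieties over $p$-adic fields and Brauer groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 505--537.

\bibitem[Se1]{SeTop} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Se2]{SeAlb} J.-P.~Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese} and \emph{Morphismes universels et diff\'erentielles de troisi\`eme esp\`ece}, S\'eminaire Claude Chevalley \textbf{4} (1958/59), exp.~10 and 11.

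\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
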